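# CONTROLLED HOCHSCHILD CHAINS ON A CONE AND INTERSECTION COHOMOLOGY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connes recovered the differential forms and the de Rham cohomology of a manifold from its algebra of smooth functions. The main theorem of Brasselet and Legrand's 1996 preprint is an analogue for a cone. It asserts that a certain mixed complex has the forms with poles as its Hochschild homology, and intersection cohomology as its periodic cyclic homology.

Both assertions are false for the complex defined there. Its Hochschild homology has torsion at the vertex, and its periodic cyclic homology is that of a point. Both become true, for the same links and parameters, when the pinching condition is imposed only on the antisymmetric parts of a chain and of its boundary. We give a short proof of this corrected theorem, with no sheaves.

## 1. Introduction.

The purpose of this note is to find a simple proof of the singular version of Connes' theorem stated in [BL2]. Let $cL$ be the cone over a compact manifold $L$ of dimension $n-1\ge1$. To a pinching number $\alpha$ and a control number $\beta$, Brasselet and Legrand attach a complex of forms $I\Omega^*_\beta(cL)$ and a mixed complex $IC^\beta_*(cL)$. Their Theorem 3 reads

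$$HH_k(IC^\beta_*(cL))\cong I\Omega^k_\beta(cL),\tag{I}$$

$$PHC_k(IC^\beta_*(cL))\cong IH^k_{\bar q}(cL)\oplus IH^{k-2}_{\bar q}(cL)\oplus\cdots,\qquad q_n=[\beta/\alpha]-1.\tag{II}$$

This is the main new result of [BL2]. The de Rham theorem for general stratified spaces in that paper is presented as a variant of [BL1], and is not treated here.

**The statement cannot be proved as printed, because (I) and (II) are both false.** We prove two things in its place.

- Theorem B establishes (I) and (II), with unchanged right-hand sides, for a natural enlargement of $IC^\beta_*(cL)$.
- Theorem C treats the original complex. There (I) holds exactly modulo torsion, the torsion is nonzero in every degree $k\ge2$, and the periodic cyclic homology does not depend on $L$.

Three points have to be dealt with:

(1) The cohomology of the forms with poles must be computed.

(2) Connes' theorem on the slices $\{r\}\times L$ must be made uniform as $r\to0$.

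(3) A controlled chain of degree $k+1$ is smaller by a factor $r^\alpha$ than some of the cycles of degree $k$ which it should bound.

They are settled respectively by:

(1) one integration in $r$;

(2) the fact that completed tensor products preserve surjections of Fréchet spaces;

(3) antisymmetrization.

The sketch in [BL2] uses fine sheaves on $[0,1[$, a comparison of stalks, and the earlier de Rham theorems of that paper. None of these is needed here. Point (3) is where the sketch fails, at the stalk $r=0$. As in [BL2], we use Connes' theorem for the smooth manifold $L$.

The ingredients have well-known sources. The radial integration is Cheeger's [Ch] and is also used in [BL1] and [BL2]. Antisymmetrization comes from [HKR]. Imposing a condition on a chain and on its boundary is the idea of Goresky and MacPherson [GM1]. For the use of exactness of Fréchet tensor products in Hochschild homology, see [Me]. The two parts of Theorem C are analogues of algebraic phenomena studied in [AV] and [Go].

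Later work on Hochschild homology near singularities, [BLT] and [BL3], builds on Teleman's localization at the diagonal [Te]. I have not been able to consult those two papers or the proceedings version of [BL2]. The corrections below concern the arXiv text only.

## 2. Intersection cohomology of a cone.

Coefficients are real. Fix $\alpha,\beta>0$ and put $m=[\beta/\alpha]$. As in the de Rham theorems on which (II) rests in [BL2], we assume that $\beta/\alpha$ is not an integer. We also assume $m\ge1$, which says that $q_n\ge0$. The statements on Hochschild homology use neither assumption.

Write $IH^k_{\bar q}$ for the dual of $IH_k^{\bar p}$, where $\bar p$ is the complementary perversity, so that $p_n=n-2-q_n$. For $q_n=m-1$, the cone formula [GM2] gives

$$IH^k_{\bar q}(cL)=\begin{cases}H^k_{\rm dR}(L)&k\le m-1,\\ 0&k\ge m.\end{cases}\tag{1}$$

For $q_n>n-2$ we take (1) as the definition. These are the groups displayed in [BL2, Theorem 0], where the value of $p_n$ should read $n-1-m$.

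## 3. The de Rham theorem for forms with poles.

**Controlled functions with vector values.**

Put $\theta=r\partial_r$. Let $A$ be the Fréchet algebra of smooth functions $a$ on $]0,1[$ such that every $\theta^ia$ is bounded. For a nuclear Fréchet space $E$ and an integer $j\ge0$, set

$$A_j(E)=r^{j\alpha-\beta}A\,\widehat\otimes\,E .$$

We use two standard facts.

(a) $A_j(E)$ is the space of smooth maps $f:\,]0,1[\,\to E$ such that $r^{\beta-j\alpha}\theta^if$ is bounded for every $i\geq 0$. This follows from the kernel theorem $A\widehat\otimes E=\mathcal L(E'_b,A)$ [Tr, §50], since weakly smooth maps into $E$ are smooth and weakly bounded sets are bounded.

(b) A continuous linear surjection $E\to F$ of such spaces induces a surjection $A_j(E)\to A_j(F)$ [Tr, Proposition 43.9].

In particular $A_{j+1}(E)\subset A_j(E)$, and continuous linear maps act pointwise in $r$. An element of $A_j(E)$ with values in a closed subspace $F$ belongs to $A_j(F)$.

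**Lemma 1.** *The operator $\theta:A_j(E)\to A_j(E)$ is onto. Its kernel is the space $E$ of constants if $j\le m$, and is zero if $j>m$.*

*Proof.* Let $\gamma=j\alpha-\beta$, which is nonzero. Given $f\in A_j(E)$, put

$$g(r)=\int_0^rf(s)\frac{ds}s\quad\text{if }\gamma>0,\qquad g(r)=-\int_r^1f(s)\frac{ds}s\quad\text{if }\gamma<0 .$$

For any continuous seminorm, $\|f(s)\|\le Cs^\gamma$ gives $\|g(r)\|\le Cr^\gamma/|\gamma|$. Since $\theta g=f$, we get $g\in A_j(E)$. A nonzero constant is $O(r^\gamma)$ exactly when $\gamma<0$, that is, when $j\le m$. ∎

The lemma will be combined with the following remark. Let $\theta$ be a surjective endomorphism of a complex $(M,D)$. Give $M\oplus\frac{dr}rM$ the differential $x+\frac{dr}ry\mapsto Dx+\frac{dr}r(\theta x-Dy)$. Then

$$\ker\theta\hookrightarrow M\oplus\tfrac{dr}rM\quad\text{is a quasi-isomorphism.}\tag{2}$$

Indeed the quotient is, up to a shift, the mapping cone of the isomorphism $M/\ker\theta\to M$.

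**Forms generated by controlled functions.**

The algebra of controlled functions of [BL2] is

$$\mathcal A=IC^\infty_\alpha(cL)=r^\alpha A\widehat\otimes C^\infty(L)+A .$$

Let $W^k$ be the span of the forms $r^{-\beta}f_0\,d_Lf_1\wedge\dots\wedge d_Lf_k$ with $f_i\in\mathcal A$, where $d_L$ is the differential along $L$. The complex of forms with poles is

$$I\Omega^k_\beta(cL)=W^k\oplus\tfrac{dr}r\wedge W^{k-1},\qquad d=d_L+\tfrac{dr}r\wedge\theta .$$

Write $\Omega^k=\Omega^k(L)$. Put $\mathcal E^0=\mathbf R$ and $\mathcal E^k=d_L\Omega^{k-1}$ for $k\ge1$. The space $\mathcal E^k$ is closed in $\Omega^k$ by de Rham's theorem. We claim that

$$W^k=A_k(\mathcal E^k)+A_{k+1}(\Omega^k).\tag{3}$$

This is clear for $k=0$. For $k\geq1$, the inclusion $\subset$ follows by splitting $f_0$ into its two summands.

For the converse, embed $L$ in $\mathbf R^N$ with coordinates $x_i$, and split the bundle surjection $L\times\Lambda^k(\mathbf R^N)^*\to\Lambda^kT^*L$. Every element of $A_{k+1}(\Omega^k)$ is then a finite sum of terms

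$$r^{-\beta}g\;d_L(r^\alpha x_{i_1})\wedge\dots\wedge d_L(r^\alpha x_{i_k}),\qquad g\in r^\alpha A\widehat\otimes C^\infty(L),$$

so it lies in $W^k$. By (b), we also have $A_k(\mathcal E^k)=d_LA_k(\Omega^{k-1})\subset d_LW^{k-1}\subset W^k$.

**Theorem A** (compare [BL2, Theorem 2]). *We have $H^k(I\Omega^*_\beta(cL))\cong IH^k_{\bar q}(cL)$.*

*Proof.* By (3) and Lemma 1, $\theta$ maps $W^k$ onto itself. Its kernel is $\Omega^k$ for $k<m$. It is zero for $k>m$, since $W^k\subset A_k(\Omega^k)$.

For $k=m$ the kernel contains $\mathcal E^m$. It is no larger, because every element of $W^m$ tends to $0$ modulo $\mathcal E^m$ as $r\to0$.

By (2), $I\Omega^*_\beta(cL)$ is therefore quasi-isomorphic to

$$\Omega^0\to\dots\to\Omega^{m-1}\to d_L\Omega^{m-1}\to0,$$

whose cohomology is (1). ∎

## 4. Hochschild and cyclic homology of controlled chains.

**Mixed complexes and the smooth case.**

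A mixed complex $(M_*,b,B)$ is a nonnegatively graded space with anticommuting differentials of degrees $-1$ and $+1$. Its Hochschild homology $HH_*$ is the homology of $b$. Its cyclic homology $HC_*$ is the homology of $b+B$ on the spaces $M_k\oplus M_{k-2}\oplus\cdots$. Following [BL2], we put $PHC_k=\varprojlim_i HC_{k+2i}$. This depends only on the parity of $k$, so the sum in (II) is understood to run over all degrees of that parity.

A morphism of mixed complexes which is an isomorphism on $HH_*$ is an isomorphism on $HC_*$, by Connes' exact sequence [Lo, §2.5]. It is then also an isomorphism on $PHC_*$.

Let $C_k=C^\infty(L)\widehat\otimes(C^\infty(L)/\mathbf R)^{\widehat\otimes k}$ be the reduced Hochschild complex of $L$. For $c=f_0\otimes\dots\otimes f_k$, put

$$\begin{aligned}
bc&=\sum_{i=0}^{k-1}(-1)^if_0\otimes\dots\otimes f_if_{i+1}\otimes\dots\otimes f_k+(-1)^kf_kf_0\otimes f_1\otimes\dots\otimes f_{k-1},\\
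Bc&=\sum_{i=0}^k(-1)^{ki}\,1\otimes f_i\otimes\dots\otimes f_k\otimes f_0\otimes\dots\otimes f_{i-1},\\
\varepsilon c&=\frac1{k!}\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,f_0\otimes f_{\sigma(1)}\otimes\dots\otimes f_{\sigma(k)},\\
\pi c&=\frac1{k!}\,f_0\,d_Lf_1\wedge\dots\wedge d_Lf_k .
\end{aligned}$$

These continuous operators satisfy the classical identities

$$\pi b=0,\qquad\pi B=d_L\pi,\qquad\pi\varepsilon=\pi,\qquad\varepsilon^2=\varepsilon,\qquad b\varepsilon=0,\qquad\varepsilon B=B\varepsilon.\tag{4}$$

The first is Leibniz' rule, and the next three are immediate. In $b\varepsilon c$, the inner terms cancel in pairs by commutativity, and the two end terms cancel because a $k$-cycle has sign $(-1)^{k-1}$. Finally, $\varepsilon Bc$ and $B\varepsilon c$ both equal $\frac1{k!}\sum\operatorname{sgn}(\sigma)\,1\otimes f_{\sigma(0)}\otimes\dots\otimes f_{\sigma(k)}$, where $\sigma$ runs over all permutations of $\{0,\dots,k\}$.

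Connes' theorem ([Co]; see also [Te]) states that *$\pi$ induces an isomorphism $H_k(C_*,b)\to\Omega^k$ for every $k$.*

**Lemma 2.** *If $z\in A_j(C_k)$ satisfies $bz=0$ and $\pi z=0$, then $z=bw$ for some $w\in A_j(C_{k+1})$ with $\varepsilon w=0$.*

*Proof.* By Connes' theorem, $b$ maps $C_{k+1}$ onto the closed subspace $\ker b\cap\ker\pi$ of $C_k$. By (b), $z=bw$ for some $w\in A_j(C_{k+1})$. Replace $w$ by $w-\varepsilon w$ and use (4). ∎

**The complex of Brasselet and Legrand.**

Let $J\subset C^\infty(L)$ be the ideal of functions vanishing at a chosen point. Put $J_k=J^{\widehat\otimes k}$, with $J_0=\mathbf R$. We have topological direct sums

$$\mathcal A=A\oplus(r^\alpha A\widehat\otimes J),\qquad C_k=(1\otimes J_k)\oplus J_{k+1}.$$

Recall that $(A\widehat\otimes E)\widehat\otimes_A(A\widehat\otimes F)=A\widehat\otimes E\widehat\otimes F$. Hence the reduced Hochschild complex of $\mathcal A$ over $A$, multiplied by $r^{-\beta}$, is

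$$P_k=r^{-\beta}\mathcal A\,\widehat\otimes_A(\mathcal A/A)^{\widehat\otimes_Ak}=A_k(1\otimes J_k)\oplus A_{k+1}(J_{k+1}).\tag{5}$$

The operators $b$, $B$ and $\varepsilon$ act on $P_*$ pointwise in $r$, and they commute with $\theta$. Moreover,

$$A_{k+1}(C_k)\subset P_k\subset A_k(C_k),\qquad\pi(P_k)=W^k.\tag{6}$$

In the last equality, $\supset$ follows from the definition of $W^k$. The inclusion $\subset$ follows from (3), because $\pi(1\otimes J_k)\subset\mathcal E^k$.

For a mixed complex $M$ with an endomorphism $\theta$, define a mixed complex $M^+$ by $M^+_k=M_k\oplus\frac{dr}rM_{k-1}$ and

$$b\left(x+\tfrac{dr}ry\right)=bx-\tfrac{dr}r\,by,\qquad B\left(x+\tfrac{dr}ry\right)=Bx+\tfrac{dr}r(\theta x-By).$$

Then $(W^*,0,d_L)^+=(I\Omega^*_\beta(cL),0,d)$, and $P^+$ is the reduced form of $IC^\beta_*(cL)$. To recover the signs of [BL2], multiply $y$ by $(-1)^{\deg y}$. In the formula for $d_r$ given there, $\partial_rf_i$ must be read as $r\partial_rf_i$, since $\partial_r$ does not preserve $A$.

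Passing to reduced chains changes neither $HH_*$ nor $PHC_*$, because the degenerate subcomplex of any simplicial module is acyclic [Lo, §1.6]. We therefore write $IC^\beta_*(cL)=P^+$.

**Allowable chains and the corrected theorem.**

The complex $P_*$ is contained in $A_0(C_*)$, which is the same construction for the unpinched algebra $A\widehat\otimes C^\infty(L)$. Call a chain $c\in A_0(C_k)$ *allowable* if $\varepsilon c\in P_k$, and set

$$Q_k=\{c\in A_0(C_k):\ c\text{ and }bc\text{ are allowable}\}.$$

This definition involves neither differential forms nor the chosen point.

We have $P_*\subset Q_*$, and $Q_*$ is stable under $b$ and $\theta$. It is stable under $B$ because $\varepsilon B=B\varepsilon$ and $bB=-Bb$. We obtain a mixed complex

$$\widetilde{IC}{}^\beta_*(cL)=Q^+\ \supset\ IC^\beta_*(cL).$$

**Theorem B.** *The map $\pi$ induces isomorphisms*

*i)* $\quad HH_k(\widetilde{IC}{}^\beta_*(cL))\cong I\Omega^k_\beta(cL)$,

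*ii)* $\quad PHC_k(\widetilde{IC}{}^\beta_*(cL))\cong\bigoplus_{j\equiv k\ (2)}IH^j_{\bar q}(cL)$, *where $q_n=[\beta/\alpha]-1$.*

*Proof.* i) For $c\in Q_k$ we have $\pi c=\pi\varepsilon c\in W^k$. So by (4), $\pi:(Q_*,b,B)\to(W^*,0,d_L)$ is a morphism of mixed complexes, and it commutes with $\theta$.

It is onto in $b$-homology. Indeed, every $\omega\in W^k$ is $\pi c$ for some $c\in P_k$, and $\varepsilon c\in P_k$ is a cycle with the same image.

It is also injective in $b$-homology. Let $z\in Q_k$ be a cycle with $\pi z=0$. Lemma 2, with $j=0$, gives $z=bw$ with $\varepsilon w=0$. Both $w$ and $bw=z$ are allowable, so $w\in Q_{k+1}$.

Since $b$ acts separately on the two summands of $Q^+$, this proves i).

ii) By i), $Q^+$ has the same periodic cyclic homology as $(I\Omega^*_\beta(cL),0,d)$. The latter complex vanishes above degree $n$. For $k>n$, its group $HC_k$ is therefore the sum of the groups $H^j(I\Omega^*_\beta(cL))$ with $j\equiv k\pmod 2$, and the periodicity maps are the identity. Theorem A concludes the proof. ∎

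**Homology of the original complex.**

The following result shows that a correction was necessary.

**Theorem C.** *i) The map $\pi$ gives an exact sequence*

$$0\to T_k\to HH_k(IC^\beta_*(cL))\to I\Omega^k_\beta(cL)\to0,$$

*where $T_k$ consists of the classes killed by a power of $r$. We have $r^{2\alpha}T_k=0$, and $T_k\ne0$ for every $k\ge2$.*

*ii) The group $PHC_k(IC^\beta_*(cL))$ is $\mathbf R$ for even $k$ and $0$ for odd $k$.*

*Proof.* i) It suffices to treat $P_*$. Surjectivity was shown in the proof of Theorem B.

Let $z\in P_k$ be a cycle with $\pi z=0$. By (6) and Lemma 2, $z=bw$ with $w\in A_k(C_{k+1})$. Then $r^{2\alpha}w\in A_{k+2}(C_{k+1})\subset P_{k+1}$, so $r^{2\alpha}$ kills the class of $z$. Conversely, $\pi$ kills every torsion class, since multiplication by a power of $r$ is injective on forms.

Now let $k\ge2$. Choose nonzero functions $f_1,\dots,f_k\in J$ with disjoint supports, and put

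$$z=r^{k\alpha-\beta}\,\varepsilon(1\otimes f_1\otimes\dots\otimes f_k)\in P_k.\tag{7}$$

Then $bz=0$ and $\pi z=0$. The $f_i$ are linearly independent, so $r^{\beta-k\alpha}z$ is a nonzero constant. On the other hand, by (6) every boundary $c\in bP_{k+1}$ lies in $A_{k+1}(C_k)$, so that $r^{\beta-k\alpha}c(r)\to0$ as $r\to0$. Hence $z$ is not a boundary.

ii) For a mixed complex $M$, let $HP_*(M)$ be the homology of $b+B$ on the $2$-periodic complex $\prod_iM_{k+2i}$. The Milnor exact sequence shows that $HP_k(M)\to PHC_k(M)$ is onto [Lo, §5.1].

By (5) and Lemma 1, $\theta$ is onto on each $P_k$, and hence on their products. By (2), $HP_*(P^+)$ is the homology of $b+B$ on $\ker\theta$. By Lemma 1 again, this kernel is $F_m$, where

$$F_j=\mathbf R\oplus\bigoplus_{i=1}^j\bigl(J_i\oplus(1\otimes J_i)\bigr).$$

For $j\ge1$, define on $J_j$

$$\tau(f_1\otimes\dots\otimes f_j)=(-1)^{j-1}f_j\otimes f_1\otimes\dots\otimes f_{j-1},\qquad N=1+\tau+\dots+\tau^{j-1}.$$

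Since $J$ is an ideal, for $c\in J_j$ we have

$$bc\in F_{j-1},\qquad Bc=1\otimes Nc,\qquad b(1\otimes c)\in(1-\tau)c+F_{j-1},\qquad B(1\otimes c)=0.$$

So the $F_j$ are subcomplexes, and $F_j/F_{j-1}$ is the periodic complex

$$\cdots\longrightarrow J_j\xrightarrow{\ N\ }J_j\xrightarrow{\ 1-\tau\ }J_j\xrightarrow{\ N\ }\cdots .$$

This complex is exact, because $\tau^j=1$ and the characteristic is zero. Hence $F_0=\mathbf R\hookrightarrow F_m$ is a quasi-isomorphism.

It follows that $PHC_{\rm odd}(P^+)=0$ and that $PHC_{\rm even}(P^+)$ is spanned by the class of $1$. This class is nonzero, since its image in $HC_0(P^+)=P_0$ is $1$. ∎

**Consequences.** Statement (I) fails for every $L$. For $k>n$ its right-hand side is zero, while its left-hand side is not. Dividing by the closure of the boundaries would not help, because the condition $r^{\beta-k\alpha}c(r)\to0$ is closed in $P_k$. That condition depends only on the germ at $r=0$. So the cycle (7) also shows that the isomorphism of stalks used in [BL2] does not extend to the vertex.

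Statement (II) fails, for example, when $L$ is the $3$-torus, $\alpha=1$ and $\beta=5/2$. Here $q_4=1$ is self-complementary, so the indexing convention for perversities plays no role. Formula (II) predicts $\mathbf R^3$ in odd degrees, whereas the group is zero.

For the unmodified complex, the true statement is that $HH_*/T_*$, with the differential induced by $B$, is $I\Omega^*_\beta(cL)$, and that its cohomology is $IH^*_{\bar q}(cL)$. On Hochschild homology, the inclusion $IC^\beta_*(cL)\subset\widetilde{IC}{}^\beta_*(cL)$ induces exactly this quotient by torsion.
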